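\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\R{\mathbb{R}}
\def\SL{\mathrm{SL}(2,\mathbb{Z})}
\def\Tr{\mathrm{Tr}}
\def\HTs{\mathcal{HT}_{s}}
\def\QED{\hfill Q.E.D.}

\begin{document}

\title{NON ORBIT EQUIVALENT AFFINE ACTIONS\\ OF $\F_n$ ON THE TORUS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Gaboriau and Popa that
$\F_n$, $2\le n\le\infty$, has uncountably many non orbit equivalent free
ergodic probability measure preserving actions. The actions come from a linear
action on the $2$-torus, by adding a translation to one generator. The same
argument shows that they are rigid and that, modulo countable sets of
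parameters, their II$_1$ factors are not stably isomorphic.
\end{abstract}

\begin{center} \S 0. \end{center}

An {\it orbit equivalence} (OE) between two probability measure preserving
(p.m.p.) actions of countable groups is an isomorphism of the underlying
standard probability spaces that carries almost every orbit onto an orbit. For
infinite amenable groups, free ergodic p.m.p. actions form a single OE class
\cite{Dy59,OW80}. Hjorth showed that an infinite Kazhdan group has uncountably
many classes \cite{Hj05}, and Gaboriau and Popa then proved this for the
non-abelian free groups \cite{GP05}. Their proof starts from the relative
property (T) of $\Z^2\subset\Z^2\rtimes\F_n$. It exhausts the orbit relation of
$\F_n$ on $\T^2$ by a continuum of subrelations, with the help of Dye's theorem,
and tells these apart by Popa's theory of rigid Cartan subalgebras \cite{Po06}.

Several other proofs have been found since, each giving further information.
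T\"ornquist \cite{To06} avoids operator algebras. He adds a generic third
generator to the action of $\F_2$ on $\T^2$ by a Baire category argument,
applies relative property (T) to representations on the $L^2$ space of the orbit
relation, and deduces the case $n=2$ from the case $n=3$. Ioana \cite{Io11} takes
products of the toral action with Gaussian actions, built from uncountably many
irreducible mixing representations of $\F_2$. His method covers all groups
containing $\F_2$, and Epstein \cite{Ep07} extended it to all non-amenable
groups by means of \cite{GL09}. Ioana also gave concrete pairwise inequivalent
families, using entropy and the rigidity theory of Bernoulli actions in
\cite{Io09}, and profinite actions with spectral gap in \cite{Io16}.

The purpose of this note is to show that for the original statement none of
these tools is needed. Write $\T=\R/\Z$.

\medskip
\noindent{\bf Theorem.} {\it Let $2\le n\le\infty$. There is a family
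$(\alpha_t)_{t\in\T}$ of free ergodic p.m.p. actions of $\F_n$ on $\T^2$, by
affine maps, in which each action is orbit equivalent to at most countably many
others. In particular, $\F_n$ has continuum many pairwise non orbit equivalent
free ergodic p.m.p. actions.}
\medskip

For $n=2$, the action $\alpha_t$ is generated by
$$(x,y)\mapsto(x+2y,\ y+t)\qquad\text{and}\qquad(x,y)\mapsto(x,\ y+2x).$$
The complete proof is in \S2. It uses only basic measure theory and the
ping-pong lemma. In \S3 we obtain for the same actions the stronger conclusions
of \cite{GP05}: orbit equivalence can be replaced by stable orbit equivalence,
or by stable isomorphism of the II$_1$ factors; the actions are rigid and the
factors lie in the class $\HTs$; the fundamental groups and the outer
automorphism groups of the relations are countable.

\begin{center} \S 1. \end{center}

Suppose that uncountably many $\alpha_t$ are orbit equivalent to one action, on
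a space $Y$. By separability, two of the orbit equivalences
$f_s,f_t:Y\to\T^2$ are close to each other, and they pull back three given group
elements to nearly the same transformations of $Y$. Now subtract. Since the
actions are affine, the distribution of $f_s-f_t$ is almost invariant under
these three elements, acting through $\alpha_{s-t}$. It is also concentrated
near $0$. Two of the three elements act as linear shears, and this forces most
of the mass onto the point $0$ itself. The third sends $0$ to $(0,s-t)$. Hence
$s=t$.

Both ingredients of this argument are known. The use of separability goes back
to Connes \cite{Co80}, and it appears in the present setting in
\cite{Hj05,GP05,To06,Io11}. The statement about shears is the usual core of the
proof of relative property (T) for $\Z^2\subset\Z^2\rtimes\SL$
\cite{Ka67,Ma82,Bu91,Sh99}, an approach through measures that is due to
Furstenberg. We prove it in a few lines. Ioana applied this kind of argument to
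measures near the diagonal of $\T^2\times\T^2$ in \cite{Io10}, and rigidity of
affine actions is studied in \cite{IS13,Bo15}.

What we contribute is the choice of the family, and the observation that its
parameter can be read from the difference of two orbit equivalences. In
\cite{GP05,To06,Io11}, a separate construction is needed to produce uncountably
many free actions that differ in a suitable way, and a further step turns the
conclusion of rigidity into an equality of subfactors or of relations, or into a
conjugacy. Here the actions are given by a formula, they are free because their
linear parts are, and rigidity yields the equality of the parameters at once.

The closest precedent for such a family is the work of Nicoara, Popa and Sasyk
\cite{NPS07}, which follows Ozawa \cite{Oz04}. They distinguish, modulo
countable sets, twisted group factors of $\Z^2\rtimes\Gamma$ by the restriction
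of the $2$-cocycle to $\Z^2$. This deforms $\T^2$ into a non-commutative torus.
Our factors are twisted group factors of $\Z^2\rtimes\F_n$ too, but the cocycles
are trivial on $\Z^2$, so the torus remains a probability space. The treatment
of corners in Proposition~\ref{prop:corner} is taken from \cite{NPS07}.

\begin{center} \S 2. \end{center}

Let
$$a=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad
b=\begin{pmatrix}1&0\\2&1\end{pmatrix},\qquad c=a^{-1}ba.$$
Non-zero powers of $a$ map $\{|x|<|y|\}\subset\R^2$ into $\{|x|>|y|\}$, and
non-zero powers of $b$ map the second set into the first. By ping-pong, $a$ and
$b$ are free generators of a subgroup of $\SL$ \cite{Sa47}. Hence the elements
$b_i=a^{-i}ba^i$, $i\ge0$, form a free family as well. Note that $b_0=b$ and
$b_1=c$.

Fix $n$. We choose a copy $\Gamma\subset\SL$ of $\F_n$, with a basis and a marked
basis element $g$:
\begin{itemize}
\item if $n=2$, the basis is $\{a,b\}$ and $g=a$;
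\item if $3\le n\le\infty$, the basis is $\{b_i\mid 0\le i<n\}$ and $g=b_2$.
\end{itemize}
For $t\in\T$, define an action $\alpha_t$ of $\Gamma$ on $\T^2$ by
$$\alpha_t(g)v=gv+(0,t),$$
the other basis elements acting linearly. It preserves Haar measure, and
$\alpha_t(\gamma)$ is an affine map with linear part $\gamma$.

For every $n$ and $t$, {\it both $b$ and $c$ act linearly}. For $n\ge3$ this is
part of the definition. For $n=2$, the translation by $(0,t)$ commutes with $b$,
so it cancels in $\alpha_t(a)^{-1}b\,\alpha_t(a)$. Put $S=\{b,c,g\}$. We then have
\begin{equation}\label{eq:diff}
\alpha_s(\gamma)v-\alpha_t(\gamma)v'=\alpha_{s-t}(\gamma)(v-v')
\qquad(\gamma\in S,\ \ v,v'\in\T^2).
\end{equation}

\begin{proposition}\label{prop:main}
$1^\circ$. Every $\alpha_t$ is free and ergodic.

$2^\circ$. A p.m.p. action of a countable group $\Lambda$ on a standard
probability space $(Y,m)$ is orbit equivalent to $\alpha_t$ for at most
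countably many $t$.
\end{proposition}

\begin{lemma}\label{lem:atom}
Let $r_k\in\T$, and let $\nu_k$ be Borel probability measures on $\T^2$ such that
$\nu_k(U)\to1$ for every neighborhood $U$ of $0$. Assume that there are
$\varepsilon_k\to0$ with
$$|\nu_k(\alpha_{r_k}(\gamma)E)-\nu_k(E)|\le\varepsilon_k
\qquad(\gamma\in S,\ \ E\subset\T^2\text{ Borel}).$$
Then $\nu_k(\{0\})\to1$, and $r_k=0$ for all large $k$.
\end{lemma}

\noindent{\it Proof}. In $\R^2$, let
$W=\{(x,y)\mid x\ne0,\ -1\le y/x<1\}$ and $W'=a^{-1}W$. Since $b$ adds $2$ to
the slope $y/x$, the sets $b^jW$ are pairwise disjoint. So are the sets
$c^jW'=a^{-1}b^jW$. A non-zero vector $(x,y)\notin W$ has $-1<x/y\le1$, so its
image $(x+2y,y)$ under $a$ has slope in $[1/3,1)$. Thus
$W\cup W'=\R^2\setminus\{0\}$.

Fix an integer $J\ge1$. Choose a disc $U$ centered at $0$, so small that
$b^jU$ and $c^jU$ lie in the square $(-\frac12,\frac12)^2$ for $0\le j<J$. We
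identify this square with its image in $\T^2$. The $J$ sets $b^j(U\cap W)$ are
disjoint in $\T^2$, and each has measure at least
$\nu_k(U\cap W)-J\varepsilon_k$. Hence $\nu_k(U\cap W)\le1/J+J\varepsilon_k$.
Using $c$, we get the same bound for $U\cap W'$. Therefore
$$\nu_k(\{0\})\ge\nu_k(U)-2/J-2J\varepsilon_k.$$
Letting $k\to\infty$ and then $J\to\infty$ gives $\nu_k(\{0\})\to1$.

Finally, $\alpha_{r_k}(g)$ sends $0$ to $(0,r_k)$. For large $k$ both points
thus have mass greater than $1/2$, so they coincide. \QED

\medskip
\noindent{\it Proof of Proposition~\ref{prop:main}}. $1^\circ$. If
$\gamma\ne1$, the fixed point set of $\alpha_t(\gamma)$ is empty or a coset of
the proper closed subgroup $\ker(\gamma-1)$ of $\T^2$, so it is null. The map $b$
acts on almost every circle $\{x\}\times\T$ as an irrational rotation, so a
$b$-invariant measurable function depends only on $x$. Conjugating by $a$, we see
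that a $c$-invariant function depends only on $x+2y$. The random variables $x$
and $x+2y$ are independent, so a function invariant under both $b$ and $c$ is
constant.

$2^\circ$. Suppose that for each $t$ in an uncountable set $L\subset\T$ we have
an orbit equivalence $f_t:Y\to\T^2$ with $\alpha_t$. For $\gamma\in S$, the
transformation $T_{t,\gamma}=f_t^{-1}\alpha_t(\gamma)f_t$ preserves $m$ and almost
every $\Lambda$-orbit. So $T_{t,\gamma}\,y=w_{t,\gamma}(y)\,y$ almost everywhere,
for some measurable $w_{t,\gamma}:Y\to\Lambda$. Consider the maps
$$Z_t=(f_t,w_{t,b},w_{t,c},w_{t,g}):Y\to\T^2\times\Lambda^3,$$
where $\Lambda$ is discrete. Under convergence in measure, the measurable maps
$Y\to\T^2\times\Lambda^3$ form a separable metrizable space. In an uncountable
family of points of such a space, some member is the limit of a sequence of
members with other indices. So there are $t\in L$ and $t_k\in L\setminus\{t\}$
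with $Z_{t_k}\to Z_t$.

Put $h_k=f_{t_k}-f_t$ and $r_k=t_k-t$. Then $h_k\to0$ in measure. Moreover,
outside a set of measure $\varepsilon_k\to0$ we have
$T_{t_k,\gamma}\,y=T_{t,\gamma}\,y$ for all $\gamma\in S$, and so, by
(\ref{eq:diff}),
$$h_k(T_{t,\gamma}\,y)=\alpha_{t_k}(\gamma)f_{t_k}(y)-\alpha_t(\gamma)f_t(y)
=\alpha_{r_k}(\gamma)h_k(y).$$
Let $\nu_k=(h_k)_*m$. As $T_{t,\gamma}$ preserves $m$,
$$\nu_k(\alpha_{r_k}(\gamma)E)
=m\{y\mid h_k(T_{t,\gamma}\,y)\in\alpha_{r_k}(\gamma)E\},$$
and this differs from $m\{y\mid h_k(y)\in E\}=\nu_k(E)$ by at most
$\varepsilon_k$. Lemma~\ref{lem:atom} now gives $t_k=t$ for large $k$, a
contradiction. \QED

\medskip
\noindent{\it Proof of the Theorem}. By Proposition~\ref{prop:main}, the actions
$\alpha_t$ are free and ergodic, and orbit equivalence partitions $\T$ into
countable sets. Such a partition has continuum many classes. \QED

\begin{center} \S 3. \end{center}

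We turn to stable equivalence and to factors. Lemma~\ref{lem:atom} again does
the work, with a spectral measure in place of the distribution of $f_s-f_t$.

Let $A=L^\infty(\T^2)$ and $M_t=A\rtimes_{\alpha_t}\Gamma$. By
Proposition~\ref{prop:main}, $M_t$ is a II$_1$ factor in which $A$ is maximal
abelian. Denote its trace by $\tau$ and its canonical unitaries by $u_\gamma$, so
that $u_\gamma^*fu_\gamma=f\circ\alpha_t(\gamma)$ for $f\in A$. Let
$z_1,z_2\in A$ be the two coordinate characters. The symbols in
$$F=\{1,z_1,z_2,u_b,u_c,u_g\}$$
name elements of every $M_t$. In a product such as $x\xi$ or $\xi x$, the element
$x\in F$ is taken in the algebra that acts on that side. Bimodules are Hilbert
spaces with commuting normal unital actions.

\begin{proposition}\label{prop:corner}
Let $N$ be a von Neumann algebra with separable predual and a faithful normal
semifinite trace $\Tr$. Let $\theta_i:M_{t(i)}\to N$, $i\in I$, be an uncountable
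family of normal $*$-homomorphisms, such that $p_i=\theta_i(1)$ satisfies
$0<\Tr(p_i)<\infty$. Then there are $i\ne j$ with $t(i)=t(j)$, and a non-zero
$\eta\in p_iL^2(N)p_j$ such that $\theta_i(f)\eta=\eta\,\theta_j(f)$ for all
$f\in A$.
\end{proposition}

\begin{lemma}\label{lem:bimod}
Let $\xi_k$ be a unit vector in an $M_{t_k}$-$M_t$ bimodule $\mathcal H_k$, and
assume that $\|x\xi_k-\xi_kx\|\to0$ for all $x\in F$. Then $t_k=t$ for all large
$k$, and there are $\eta_k\in\mathcal H_k$ with $\|\eta_k-\xi_k\|\to0$ and
$f\eta_k=\eta_kf$ for all $f\in A$.
\end{lemma}

\noindent{\it Proof}. The characters $\chi$ of $\T^2$ act unitarily on
$\mathcal H_k$ by $\pi_k(\chi)\xi=\chi\xi\chi^*$. Let $P_k$ be the spectral
measure on $\T^2$ for which $\pi_k(\chi)=\int\chi\,dP_k$, and let
$\nu_k(E)=\langle P_k(E)\xi_k,\xi_k\rangle$. For $l=1,2$,
$$\int|z_l-1|^2\,d\nu_k=\|z_l\xi_k-\xi_kz_l\|^2\to0,$$
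so $\nu_k(U)\to1$ for every neighborhood $U$ of $0$.

Put $r_k=t_k-t$. Fix $\gamma\in S$ and let $V\xi=u_\gamma\xi u_\gamma^*$. Since
$\chi\circ\alpha_s(\gamma)$ is the scalar $\chi(\alpha_s(\gamma)0)$ times the
character $\chi\circ\gamma$, we get from (\ref{eq:diff})
\begin{align*}
V^*\pi_k(\chi)V\xi
&=(\chi\circ\alpha_{t_k}(\gamma))\,\xi\,(\chi\circ\alpha_t(\gamma))^*\\
&=\chi(\alpha_{r_k}(\gamma)0)\,\pi_k(\chi\circ\gamma)\xi
=\Big(\int\chi\circ\alpha_{r_k}(\gamma)\,dP_k\Big)\xi.
\end{align*}
By uniqueness of the spectral measure,
$V^*P_k(\alpha_{r_k}(\gamma)E)V=P_k(E)$. Hence
$$|\nu_k(\alpha_{r_k}(\gamma)E)-\nu_k(E)|\le2\|V\xi_k-\xi_k\|
=2\|u_\gamma\xi_k-\xi_ku_\gamma\|\to0.$$
Lemma~\ref{lem:atom} shows that $t_k=t$ for large $k$, and that
$\eta_k=P_k(\{0\})\xi_k$ satisfies $\|\eta_k-\xi_k\|\to0$. The vector $\eta_k$
commutes with the characters, and thus with $A$ by normality. \QED

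\medskip
\noindent{\it Proof of Proposition~\ref{prop:corner}}. As $L^2(N)^F$ is
separable, there are $j\in I$ and $i_k\ne j$ such that
$\theta_{i_k}(x)\to\theta_j(x)$ in $L^2(N)$ for all $x\in F$. The space
$p_{i_k}L^2(N)p_j$ is an $M_{t(i_k)}$-$M_{t(j)}$ bimodule through $\theta_{i_k}$
and $\theta_j$. Its vector $\zeta_k=p_{i_k}p_j$ satisfies
$\|\zeta_k\|_2\to\|p_j\|_2>0$ and
$$x\zeta_k-\zeta_kx=p_{i_k}\big(\theta_{i_k}(x)-\theta_j(x)\big)p_j\to0
\qquad(x\in F).$$
Apply Lemma~\ref{lem:bimod} to $\zeta_k/\|\zeta_k\|_2$, and take $i=i_k$ with $k$
large. \QED

\medskip
To state the consequences we need some terminology. For a II$_1$ factor $M$ and
$\rho>0$, the amplification $M^\rho$ is the corner of
$M\,\bar\otimes\,B(\ell^2)$ cut by a projection of trace $\rho$. Factors
isomorphic to some $M^\rho$ are {\it stably isomorphic} to $M$, and
$\{\rho\mid M^\rho\simeq M\}$ is its {\it fundamental group}. Two free ergodic
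actions are {\it stably OE} if their orbit relations have isomorphic restrictions
to sets of positive measure. Their factors are then stably isomorphic, and the
fundamental group of an orbit relation is contained in that of its factor
\cite{FM77}.

An action with factor $M$ is {\it rigid} if the following holds: for each
$\varepsilon>0$, a unit vector in an $M$-bimodule that is close enough to being
tracial, and to commuting with a suitable finite subset of $M$, lies within
$\varepsilon$ of a vector commuting with $A$ \cite[\S4]{Po06}. We quote two facts
from \cite{Po06}. They are used only for membership in $\HTs$ and for triviality
of the fundamental group. First, the factor $M$ of a rigid free ergodic p.m.p.
action of a group with the Haagerup property, such as $\F_n$ \cite{Ha79}, lies in
the class $\HTs$ \cite[\S\S3, 6]{Po06}. Second, such an $M$ has trivial
fundamental group if some $\ell^2$-Betti number of the group is finite and
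non-zero \cite[\S8]{Po06}, a result that relies on \cite{Ga02}.

\begin{corollary}\label{cor:all}
Let $2\le n\le\infty$ and $t\in\T$.

$1^\circ$. $M_s$ is stably isomorphic to $M_t$ for at most countably many $s$.
Hence continuum many of the actions are pairwise non stably OE, with pairwise
non stably isomorphic factors.

$2^\circ$. The action $\alpha_t$ is rigid, and $M_t$ lies in $\HTs$.

$3^\circ$. The fundamental groups of $M_t$ and of the orbit relation
$\mathcal R_t$ of $\alpha_t$ are at most countable, and trivial if $n<\infty$.

$4^\circ$. The outer automorphism group of $\mathcal R_t$ is at most countable.
\end{corollary}

\noindent{\it Proof}. Let $N=M_t\,\bar\otimes\,B(\ell^2)$.

$1^\circ$. If $M_s$ is stably isomorphic to $M_t$, it is isomorphic to a corner
of $N$ of finite trace. By Proposition~\ref{prop:corner}, this cannot happen for
uncountably many distinct $s$.

$2^\circ$. Rigidity follows from Lemma~\ref{lem:bimod} with $t_k=t$. Then
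$M_t\in\HTs$ by the first quoted fact.

$3^\circ$. The last step below adapts an argument of \cite{GP05}. For each $\rho$
in the fundamental group, choose an isomorphism $\theta_\rho$ of $M_t$ onto
$p_\rho Np_\rho$, where $\Tr(p_\rho)=\rho$. If the group is uncountable,
Proposition~\ref{prop:corner} gives $\rho\ne\sigma$ and a non-zero $\eta$
intertwining $\theta_\rho$ and $\theta_\sigma$ on $A$. The partial isometry
$w\in p_\rho Np_\sigma$ in the polar decomposition of $\eta$ also satisfies
$\theta_\rho(f)w=w\theta_\sigma(f)$ for $f\in A$. Since $A$ is maximal abelian,
$ww^*=\theta_\rho(q)$ and $w^*w=\theta_\sigma(q')$ for non-zero projections
$q,q'\in A$. From $\theta_\rho(q')w=w\theta_\sigma(q')=w$ we get $q\le q'$, and
symmetrically $q'\le q$. Thus
$$\rho\,\tau(q)=\Tr(ww^*)=\Tr(w^*w)=\sigma\,\tau(q),$$
a contradiction. For $n<\infty$, the first $\ell^2$-Betti number of $\F_n$ is
$n-1$, so the second quoted fact applies.

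$4^\circ$. Let $(f_i)$ be an uncountable family of automorphisms of
$\mathcal R_t$. Repeat the proof of Proposition~\ref{prop:main}.$2^\circ$ with
these orbit equivalences, so that now $r_k=0$. The conclusion
$\nu_k(\{0\})\to1$ of Lemma~\ref{lem:atom} gives $i\ne j$ such that $f_i=f_j$ on
a set of positive measure. The set of $v$ with
$(f_i(v),f_j(v))\in\mathcal R_t$ is invariant, hence conull. So $f_i$ and $f_j$
define the same outer automorphism. \QED

\medskip
\noindent{\bf Final Remarks}. $1^\circ$. The extension in \cite{GP05} to groups
that are virtually free products $H_1*H_2*\cdots$ of $n\ge2$ infinite amenable
groups can be obtained from our actions, by the argument given there. The group
$\Gamma$ has a basis of hyperbolic matrices: $ab$ and $a^2b$ if $n=2$, and
otherwise $b^2b_1$ together with $bb_i$, $1\le i<n$. (The traces are $6$, $10$,
$-30$ and $2-16i^2$.) An affine map with hyperbolic linear part is conjugate to
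that linear part by a translation, so it is ergodic. By \cite{OW80}, the orbits
of the $i$-th basis element are those of a free action of $H_i$. The resulting
action of $H_1*H_2*\cdots$ has orbit relation $\mathcal R_t$. It is free, since
at almost every point a non-trivial reduced word acts as a non-trivial reduced
word of $\Gamma$. Inducing to a group that contains the free product with finite
index preserves freeness, ergodicity and the stable OE class.

$2^\circ$. Like the proofs in \cite{GP05,To06,Io11}, and unlike those in
\cite{Io09,Io16}, our argument does not say which pairs of actions are
inequivalent. The map $v\mapsto-v$ conjugates $\alpha_t$ to $\alpha_{-t}$. We do
not know which other orbit equivalences exist within the family.

\begin{thebibliography}{NPS07}\small

\bibitem[Bo15]{Bo15} M. Bouljihad, {\it Rigidity for group actions on homogeneous
spaces by affine transformations}, arXiv:1502.04339.

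\bibitem[Bu91]{Bu91} M. Burger, {\it Kazhdan constants for $\mathrm{SL}(3,\Z)$},
J. Reine Angew. Math. {\bf 413} (1991), 36--67.

\bibitem[Co80]{Co80} A. Connes, {\it A factor of type {\rm II}$_1$ with countable
fundamental group}, J. Operator Theory {\bf 4} (1980), 151--153.

\bibitem[Dy59]{Dy59} H. Dye, {\it On groups of measure preserving transformations
I}, Amer. J. Math. {\bf 81} (1959), 119--159.

\bibitem[Ep07]{Ep07} I. Epstein, {\it Orbit inequivalent actions of non-amenable
groups}, arXiv:0707.4215.

\bibitem[FM77]{FM77} J. Feldman, C. C. Moore, {\it Ergodic equivalence relations,
cohomology, and von Neumann algebras I, II}, Trans. Amer. Math. Soc. {\bf 234}
(1977), 289--359.

\bibitem[Ga02]{Ga02} D. Gaboriau, {\it Invariants $\ell^2$ de relations
d'\'equivalence et de groupes}, Publ. Math. IH\'ES {\bf 95} (2002), 93--150.

\bibitem[GL09]{GL09} D. Gaboriau, R. Lyons, {\it A measurable-group-theoretic
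solution to von Neumann's problem}, Invent. Math. {\bf 177} (2009), 533--540.

\bibitem[GP05]{GP05} D. Gaboriau, S. Popa, {\it An uncountable family of nonorbit
equivalent actions of $\F_n$}, J. Amer. Math. Soc. {\bf 18} (2005), 547--559;
arXiv:math/0306011.

\bibitem[Ha79]{Ha79} U. Haagerup, {\it An example of a non nuclear $C^*$-algebra,
which has the metric approximation property}, Invent. Math. {\bf 50} (1979),
279--293.

\bibitem[Hj05]{Hj05} G. Hjorth, {\it A converse to Dye's theorem}, Trans. Amer.
Math. Soc. {\bf 357} (2005), 3083--3103.

\bibitem[Io09]{Io09} A. Ioana, {\it Non-orbit equivalent actions of $\F_n$}, Ann.
Sci. \'Ec. Norm. Sup\'er. {\bf 42} (2009), 675--696.

\bibitem[Io10]{Io10} A. Ioana, {\it Relative property {\rm (T)} for the
subequivalence relations induced by the action of $\mathrm{SL}_2(\Z)$ on $\T^2$},
Adv. Math. {\bf 224} (2010), 1589--1617.

\bibitem[Io11]{Io11} A. Ioana, {\it Orbit inequivalent actions for groups
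containing a copy of $\F_2$}, Invent. Math. {\bf 185} (2011), 55--73.

\bibitem[Io16]{Io16} A. Ioana, {\it Orbit equivalence and Borel reducibility
rigidity for profinite actions with spectral gap}, J. Eur. Math. Soc. {\bf 18}
(2016), 2733--2784.

\bibitem[IS13]{IS13} A. Ioana, Y. Shalom, {\it Rigidity for equivalence relations
on homogeneous spaces}, Groups Geom. Dyn. {\bf 7} (2013), 403--417.

\bibitem[Ka67]{Ka67} D. Kazhdan, {\it Connection of the dual space of a group
with the structure of its closed subgroups}, Funct. Anal. Appl. {\bf 1} (1967),
63--65.

\bibitem[Ma82]{Ma82} G. Margulis, {\it Finitely-additive invariant measures on
Euclidean spaces}, Ergodic Theory Dynam. Systems {\bf 2} (1982), 383--396.

\bibitem[NPS07]{NPS07} R. Nicoara, S. Popa, R. Sasyk, {\it On {\rm II}$_1$
factors arising from $2$-cocycles of $w$-rigid groups}, J. Funct. Anal.
{\bf 242} (2007), 230--246.

\bibitem[OW80]{OW80} D. Ornstein, B. Weiss, {\it Ergodic theory of amenable group
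actions I. The Rohlin lemma}, Bull. Amer. Math. Soc. {\bf 2} (1980), 161--164.

\bibitem[Oz04]{Oz04} N. Ozawa, {\it There is no separable universal
{\rm II}$_1$-factor}, Proc. Amer. Math. Soc. {\bf 132} (2004), 487--490.

\bibitem[Po06]{Po06} S. Popa, {\it On a class of type {\rm II}$_1$ factors with
Betti numbers invariants}, Ann. of Math. {\bf 163} (2006), 809--899.

\bibitem[Sa47]{Sa47} I. N. Sanov, {\it A property of a representation of a free
group}, Dokl. Akad. Nauk SSSR {\bf 57} (1947), 657--659.

\bibitem[Sh99]{Sh99} Y. Shalom, {\it Bounded generation and Kazhdan's property
{\rm (T)}}, Publ. Math. IH\'ES {\bf 90} (1999), 145--168.

\bibitem[To06]{To06} A. T\"ornquist, {\it Orbit equivalence and actions of
$\F_n$}, J. Symbolic Logic {\bf 71} (2006), 265--282.

\end{thebibliography}

\end{document}
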